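# A Finite Mean Suffices: Height Laws for Piecewise-Linear Learned Indexes

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen and Zhang recently showed that the standard PGM-index has expected height $\log n/\log C_\varepsilon+O(1)$. Their theorem for independent gaps assumes a finite third moment and a tolerance $\varepsilon$ above a threshold that depends on the gap law. We prove the same law for every nondegenerate gap law with a finite mean, above one absolute threshold. We also prove that the height is $\Theta(1+\log_\varepsilon n)$ at every $\varepsilon\ge2$. The finite-mean hypothesis cannot be dropped: Pareto gaps of index below one give fanout $O(\varepsilon)$, and another law with infinite mean gives height $O(\log\log n)$.

For Rank-Equispaced Promotion, we determine the expected height up to an additive constant for all $n\ge2$ and $\varepsilon\ge2$. This removes the earlier asymptotic conditions and covers infinite-variance gaps, unbounded supports and singular densities.

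## 1 Introduction

A piecewise-linear approximation (PLA) index covers a sorted array with line segments that predict ranks within $\pm\varepsilon$. A recursive index, such as the PGM-index [7], promotes some of the keys and fits them again. A query makes one local search per layer, so the height $H$ controls lookup cost.

Ferragina, Lillo and Vinciguerra [6] showed that a segment covers $\Theta(\varepsilon^2)$ keys when gaps are independent with finite variance. Liu et al. [8] argued that coverage compounds across layers and gives height $O(\log\log n)$. Chen and Zhang [3] refuted this for the standard rule, *Endpoint Promotion* (EP): random segment lengths reset the gap variance at every layer. They also introduced *Rank-Equispaced Promotion* (RE) and proved that its height is doubly logarithmic.

Their results leave three questions open. *Which moments does the EP law need? Do the height laws hold at a fixed small tolerance? What happens for heavy tails and singular densities?* The EP theorem [3, Theorem 4.2] needs a third moment and $\varepsilon\ge\varepsilon_0(\nu)$. The RE theorems [3, Theorems 4.4 and 4.5] need $n,\varepsilon\to\infty$ with $\log\varepsilon=o(\log n)$. They also need a third moment, or a Lipschitz density bounded away from zero on a compact interval.

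We follow [3] in using the variance reset, the iterated layer map and the two-phase picture of RE. Their EP argument contracts a class of exponentially decaying densities, which the layers of a heavy-tailed hierarchy never enter. We prove a contraction in a weighted Kolmogorov distance in which only one of the two laws has to be smooth. Large gaps then act as errors whose sum over all layers is controlled by the mean.

### 1.1 Contributions and Main Results

- **Universality under a finite mean (Theorem 4.1).** The additive EP law holds for every nondegenerate law with a finite mean, including lattice laws, above an absolute threshold $\varepsilon_0$. Logarithmic growth holds at every tolerance.
- **Failure without a mean (Theorem 4.3).** The height can be larger than the universal law predicts, and it can also be doubly logarithmic.
- **Non-asymptotic RE laws (Theorem 4.4).** These hold for all $n$ and $\varepsilon$, with the leading constants set by the tail index of the gaps or the approximation rate of the key distribution.

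| Rule | Input | Tolerance | Expected height |
|---|---|---|---|
| EP | finite mean | $\varepsilon\ge2$ | $\Theta(1+\log_\varepsilon n)$ |
| EP | finite mean | $\varepsilon\ge\varepsilon_0$ | $\log n/\log C^*_\varepsilon+O(1)$ |
| EP | Pareto, index below 1 | $\varepsilon\ge2$ | at least $\log n/\log(K\varepsilon)-O(1)$ |
| EP | a law constructed for $\varepsilon$ | $\varepsilon\ge2$ | $O(\log\log n)$ |
| RE | finite variance ($\theta=2$), or tail index $\theta\in(1,2)$ | $\varepsilon\ge2$ | $\log_\theta^+\log_\varepsilon n+O(1)$ |
| RE | CDF with approximation rate $(\delta,\beta)$ | $\varepsilon\ge2$ | $\log_2^+\log_\varepsilon n+\log_\beta^+\frac{\log n}{\log(\varepsilon/\delta)}+O(1)$ |

No proof below relies on a height theorem of [3].

## 2 Preliminaries and Index Model

Throughout, $\varepsilon\ge2$ is an integer, and $c,K$ are positive constants that may change from line to line. They are absolute unless stated otherwise. We write $\log^+x=\max(0,\log x)$.

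### 2.1 Greedy Segmentation and Pivot Promotion

Let $p_0<\dots<p_{n-1}$ be the keys. An index set $I$ is *$r$-feasible* if some affine $\lambda$ satisfies $|\lambda(p_i)-i|\le r$ for all $i\in I$. By default $r=\varepsilon$. Greedy segmentation repeatedly removes the longest feasible prefix. Subsets of feasible sets are feasible, so this uses the fewest segments. Any $2\varepsilon+1$ consecutive keys are feasible.

Suppose layer $\ell$ has $N_\ell$ keys and $M$ segments. **EP** promotes the first key of each segment. **RE** promotes every $\lfloor N_\ell/M\rfloor$-th key, starting from the first. The height is $H=\min\{\ell\ge1:N_\ell=1\}$.

### 2.2 Stochastic Input Models

**Model G.** The keys are $S_j=g_1+\dots+g_j$, where the gaps are i.i.d. with a law $\nu$ on $(0,\infty)$ that is not a point mass.

**Model K.** The keys are $n$ sorted independent samples from a continuous distribution function $F$.

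In Model G we extend the array to infinity. The EP hierarchy on the first $n$ keys is the restriction of the infinite hierarchy. Put
$$T=\min\{t:\{0,\dots,t\}\text{ is not feasible}\},\qquad G=S_T,\qquad C(\nu)=\mathbb ET .$$
Since $T$ is a stopping time, the gaps of every EP layer are i.i.d. When $\mathbb Eg<\infty$, let $\Phi\nu$ be the law of $G/\mathbb EG$.

Let $C_\ell$ be the expected segment length in layer $\ell$. Let $\tau_\ell$ be the base index of the second key of layer $\ell$. Wald's identity gives
$$\Pi_\ell:=\mathbb E\tau_\ell=C_0\cdots C_{\ell-1},\qquad C_\ell\ge2\varepsilon+1\ge5 .$$

Finally, $\tau_{\rm opt}$ is the first time at which standard Brownian motion is no longer within distance one of a line. Put $\kappa=\mathbb E\tau_{\rm opt}$ and $\alpha=\operatorname{Var}(\tau_{\rm opt})/\kappa^2$. Their values are about $3.538$ and $0.178$ [2, 3].

## 3 Fanout under Arbitrary Gap Laws

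How long is a segment when the gaps have no variance? Truncated moments give the answer, as they do in Pruitt's bounds for exit times from an interval [10]. For real $r\ge2$, define $x=x(r)>0$ and $\Psi(r)$ by
$$x=r\,\mathbb E[g\wedge x],\qquad \Psi(r)=\frac{x^2}{\operatorname{Var}(g\wedge x)} .$$

**Lemma 3.1 (Distribution-free coverage).** *For every gap law, the segment length $T$ at tolerance $r$ satisfies*
$$\mathbb P(T\le t)\le 5t/\Psi,\qquad \mathbb P(T>u\Psi)\le Ke^{-cu}.$$
*In particular $c\Psi\le\mathbb ET\le K\Psi$. Moreover $\mathbb P(g>x)\le4/\Psi$.*

The next lemma is a form of the variance reset that holds at every tolerance. Both lemmas are proved in Appendix A.

**Lemma 3.2 (Variance reset).** *If $\mathbb Eg=1$ and $\mathbb E[g\wedge R]\ge1/2$ for some $R\ge1$, then $\Phi\nu$ has variance at least $c_R$, and $C(\Phi\nu)\le K_R\varepsilon^2$.*

A segment in progress never outlasts a fresh one. Applying this at each layer controls the whole hierarchy. Below, $\mathcal F_i$ is generated by the first $i$ base gaps and any auxiliary variables drawn i.i.d. along with them.

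**Lemma 3.3 (Residual life).** *Suppose $\Pi_\ell<\infty$.*

(a) *For a stopping time $\sigma$, on $\{\sigma\le\tau_\ell\}$,*
$$\mathbb E[\tau_\ell-\sigma\mid\mathcal F_\sigma]\le2\Pi_\ell,\qquad \mathbb P(\tau_\ell-\sigma>u\Pi_\ell\mid\mathcal F_\sigma)\le Ke^{-cu}.$$
*If $g\le4\Pi_\ell\,\mathbb Eg<\infty$ almost surely, the same tail bound holds for $(S_{\tau_\ell}-S_\sigma)/\mathbb Eg$.*

(b) *Suppose each gap is marked with probability $q$, and let $\sigma$ be the first marked index. Then*
$$\frac{q\Pi_\ell}{1+2q\Pi_\ell}\le\mathbb P(\sigma\le\tau_\ell)\le q\Pi_\ell .$$
*If a second gap sequence with $\Pi'_\ell<\infty$ agrees with the first at unmarked indices, and $q\Pi_\ell\le1/10$, then $\Pi'_\ell=\Pi_\ell(1+O(q\Pi_\ell))$.*

(c) *If every $\Pi_\ell$ is finite, then $|\mathbb EH_{\rm ep}-\ell_*|\le K$, where $\ell_*=\min\{\ell:\Pi_\ell\ge n\}$.*

*Proof.* (a) We may assume $\sigma\ge1$. Let $\sigma_j$ be the first base index at or after $\sigma$ that holds a layer-$j$ key. Given $\mathcal F_{\sigma_j}$, the later layer-$j$ gaps are i.i.d. The current layer-$j$ segment ends no later than a fresh one started at $\sigma_j$. Wald's identity therefore gives $\mathbb E[\sigma_{j+1}-\sigma_j\mid\mathcal F_{\sigma_j}]\le\Pi_{j+1}$. Sum over $j<\ell$.

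For the tail bound, apply Markov's inequality again each time the index has advanced by $4\Pi_\ell$. The same argument works for $S$, using Wald's identity and the bound on its jumps.

(b) Wald's identity gives $\mathbb P(\sigma\le\tau_\ell)=q\,\mathbb E[\sigma\wedge\tau_\ell]$. By (a), $\Pi_\ell\le\mathbb E[\sigma\wedge\tau_\ell]+2\Pi_\ell\mathbb P(\sigma\le\tau_\ell)$. This proves the display. The two sequences give the same $\tau_\ell$ unless $\sigma\le\tau_\ell$, so (a) gives $|\Pi_\ell-\Pi'_\ell|\le2q\Pi_\ell\max(\Pi_\ell,\Pi'_\ell)$.

(c) We have $\mathbb EH_{\rm ep}=\sum_{\ell\ge0}\mathbb P(\tau_\ell<n)$. Below $\ell_*$, the bounds $\mathbb P(\tau_\ell\ge n)\le\Pi_\ell/n$ sum to $O(1)$. Above it, $\tau_{\ell_*+j}$ is at least a sum of $5^j$ independent copies of $\tau_{\ell_*}$. By (a) and the Paley–Zygmund inequality, each copy is at least $n/2$ with probability at least $c$. Hence $\sum_j\mathbb P(\tau_{\ell_*+j}<n)=O(1)$. ∎

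## 4 Recursive Height

### 4.1 Endpoint Promotion: A Finite Mean Suffices

Why should one moment be enough? A base gap is large on the scale of layer $\ell$ when it is comparable to $\Pi_\ell$. A layer-$\ell$ gap contains one with probability about $\Pi_\ell\mathbb P(g>\Pi_\ell)$. Since $\Pi_\ell$ grows geometrically, these probabilities sum to $O(\mathbb Eg)$.

**Theorem 4.1 (Universal EP height).** *There are an absolute constant $\varepsilon_0$ and numbers $C^*_\varepsilon\sim(\kappa/\alpha)\varepsilon^2$ such that the following holds in Model G whenever $\mathbb Eg<\infty$.*

(a) *For all $\varepsilon\ge2$ and $\ell\ge0$, $C_\ell\le K_\nu\varepsilon^2$. Hence $\mathbb EH_{\rm ep}=\Theta_\nu(1+\log_\varepsilon n)$.*

(b) *For all $\varepsilon\ge\varepsilon_0$, $C_\ell\to C^*_\varepsilon$, and for all $n\ge2$,*
$$\left|\mathbb EH_{\rm ep}-\frac{\log n}{\log C^*_\varepsilon}\right|\le K_{\nu,\varepsilon}.$$

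(c) *If $\mathbb Eg^{1+\eta}<\infty$ for some $\eta>0$, the bound in (b) depends only on $\nu$.*

Taking exponential gaps shows that $C^*_\varepsilon$ is the constant $C_\varepsilon$ of [3]. Part (c) thus contains the Model G case of [3, Theorem 4.2].

To state the contraction, fix a large absolute constant $A$ and define three classes of laws.

- $\mathcal C$ contains the laws with mean 1, variance $v\ge1/A$ and tail $\mathbb P(g>y)\le Ae^{-y/A}$.
- $\mathcal C_0\subset\mathcal C$ requires $|v-\alpha|\le\varepsilon^{-0.9}$.
- $\mathcal S\subset\mathcal C_0$ requires a density bounded by $\varepsilon^{0.01}$.

For laws $\nu,\nu'$ with variances $v,v'$, put
$$\|\nu-\nu'\|=\sup_{y\ge0}e^{\sqrt y}\,\bigl|(\nu-\nu')((y,\infty))\bigr|,\qquad V(\nu,\nu')=|v-v'|+\varepsilon^{-0.05}\|\nu-\nu'\|.$$

**Proposition 4.2 (Contraction toward a smooth law).** *Fix $c_1>0$. The following holds for all $\varepsilon$ large in terms of $A$ and $c_1$.*

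(a) *For $\nu\in\mathcal C$, $C(\nu)=(1+o(1))\kappa\varepsilon^2/v$, and the variance of $\Phi\nu$ is within $\varepsilon^{-0.9}$ of $\alpha$. If $\nu$ has density at most $\varepsilon^{0.01}$, so does $\Phi\nu$.*

(b) *For $\nu\in\mathcal C_0$ and $\nu'\in\mathcal S$,*
$$|\log C(\nu)-\log C(\nu')|\le\varepsilon^{0.01}V(\nu,\nu').$$
*If, in addition, $0\le\zeta\le1/\varepsilon$ and $\tilde G>0$ satisfies $|\mathbb P(\tilde G>x)-\mathbb P_\nu(G>x)|\le\zeta e^{-c_1x/\varepsilon^2}$ for all $x\ge0$, then*
$$V\bigl(\mathrm{Law}(\tilde G/\mathbb E\tilde G),\Phi\nu'\bigr)\le\tfrac12V(\nu,\nu')+\varepsilon\zeta .$$

Appendix B proves the proposition.

*Proof of Theorem 4.1.* Normalize $\mathbb Eg=1$.

**Part (a).** Lemma 3.1 gives $C_0\le K\varepsilon^2/\operatorname{Var}(g\wedge x(2))$. Choose $y\ge1$ with $\mathbb E(g-y)_+\le1/4$. Suppose inductively that $\Pi_\ell<\infty$ and that the layer-$\ell$ law is nondegenerate.

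The sum $\sum_{j\le\tau_\ell}g_j\wedge y$ has mean at least $\frac34\Pi_\ell$. By Lemma 3.3(a), its second moment is at most $Ky^2\Pi_\ell^2$. Hence $\mathbb E[(S_{\tau_\ell}/\Pi_\ell)\wedge R]\ge1/2$ for $R=4Ky^2$. Lemma 3.2 shows that layer $\ell+1$ is nondegenerate and that $C_{\ell+1}\le K_\nu\varepsilon^2$. Lemma 3.3(c) gives the height.

**Bounded gaps.** Suppose a base law satisfies $g\le4\Pi_j\mathbb Eg$. By Lemma 3.3(a), its normalized layers from $j$ onward have exponential tails with absolute constants. By Lemma 3.2, the layers from $j+1$ onward lie in $\mathcal C$; this fixes how large $A$ must be. By Proposition 4.2(a), the layers from $j+2$ onward lie in $\mathcal C_0$.

**The reference orbit.** Let $\nu^\circ_\ell$ be the normalized layers for gaps uniform on $(0,2)$. They lie in $\mathcal S$ for $\ell\ge2$. Any two laws in $\mathcal C_0$ have $V\le K\varepsilon^{-0.05}$. Proposition 4.2(b) with $\zeta=0$ gives $V(\nu^\circ_{\ell+1},\nu^\circ_\ell)\le K\varepsilon^{-0.05}2^{-\ell}$. Thus $C(\nu^\circ_\ell)$ has a limit $C^*_\varepsilon\sim(\kappa/\alpha)\varepsilon^2$, and
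$$\sum_{\ell\ge2}|\log C(\nu^\circ_\ell)-\log C^*_\varepsilon|=O(1).\tag{1}$$

**Truncation.** Return to $\nu$. Put $x_\ell=\Pi_{\ell-2}$ and $\zeta_\ell=\Pi_{\ell+1}\mathbb P(g>x_\ell)$. By part (a),
$$\sum_{\ell\ge2}\zeta_\ell\le K_\nu\varepsilon^6\sum_{j\ge0}\Pi_j\mathbb P(g>\Pi_j)\le K_\nu\varepsilon^6\,\mathbb Eg<\infty.$$
Choose $\ell_0\ge3$ with $\sum_{\ell\ge\ell_0}\zeta_\ell\le\varepsilon^{-2}$ and $\mathbb E[g\wedge x_{\ell_0}]\ge1/2$.

For $\ell\ge\ell_0$, let $\bar\nu_\ell$ be the normalized layer-$\ell$ law for base gaps $g\wedge x_\ell$. Mark the gaps that exceed $x_\ell$. By Lemma 3.3(b), truncation changes $\Pi_0,\dots,\Pi_{\ell+1}$ by factors $1+O(\zeta_\ell)$. The bounded-gaps step with $j=\ell-2$ now gives
$$\bar\nu_\ell\in\mathcal C_0,\qquad C_\ell=C(\bar\nu_\ell)(1+O(\zeta_\ell))\asymp\varepsilon^2.\tag{2}$$

The first layer-$(\ell+1)$ gaps under the truncations $x_\ell$ and $x_{\ell+1}$ coincide unless they contain a mark. Consider either truncation. Write $\tau$ and $G$ for the base length and the size of this gap, $\Pi=\Pi_{\ell+1}$, and $q=\mathbb P(g>x_\ell)$. Apply Lemma 3.3(a) at the marked index, and then use Cauchy–Schwarz. For small $c$,
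$$\begin{aligned}\mathbb P(\text{a mark occurs},\,G>y)&\le Kq\sum_i\mathbb E\bigl[\mathbf 1_{\tau\ge i}\,e^{-c(y-S_{i-1})/\Pi}\bigr]\\&\le Kq\,e^{-cy/\Pi}\,\mathbb E[\tau e^{cG/\Pi}]\le K\zeta_\ell e^{-cy/\Pi}.\end{aligned}$$
In units of the mean layer-$\ell$ gap, $\Pi\asymp\varepsilon^2$. So Proposition 4.2(b) applies with an absolute $c_1$. For $V_\ell=V(\bar\nu_\ell,\nu^\circ_\ell)$ it gives
$$V_{\ell+1}\le\tfrac12V_\ell+K\varepsilon\zeta_\ell.$$

Hence $\sum_{\ell\ge\ell_0}V_\ell\le K\varepsilon^{-0.05}$. Together with (1) and (2), this yields $\sum_{\ell\ge\ell_0}|\log C_\ell-\log C^*_\varepsilon|=O(1)$. Each earlier layer contributes $O_\nu(\log\varepsilon)$ by part (a). Lemma 3.3(c) now bounds the error in (b) by $O_\nu(\ell_0)$.

Under the hypothesis of (c), $\zeta_\ell\le K_\nu\varepsilon^{6-\eta(\ell-2)}$. Thus $\ell_0$ can be chosen independently of $\varepsilon$. ∎

### 4.2 Endpoint Promotion without a Mean

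One might expect heavier tails only to shorten segments, so that logarithmic height would hold for every gap law. This is false. Very large gaps of one fixed size can end almost every segment and make the next layer nearly equispaced.

**Theorem 4.3 (Two failures of universality).** *Let $\varepsilon\ge2$.*

(a) *If $\mathbb P(g>y)=y^{-\beta}$ for $y\ge1$, with $0<\beta<1$, then $C_\ell\le K_\beta\varepsilon$ for all $\ell$. Hence $\mathbb EH_{\rm ep}\ge\log n/\log(K_\beta\varepsilon)-O(1)$.*

(b) *There is a gap law, depending on $\varepsilon$, for which $\mathbb EH_{\rm ep}=O(\log\log n)$.*

By (a), no moment of order below one can replace the mean in Theorem 4.1(b). By (b), even the order of growth in Theorem 4.1(a) needs a hypothesis. The proofs are in Appendix C.

### 4.3 Rank-Equispaced Promotion at Every Tolerance

Fitting every $\Delta$-th key at tolerance $\varepsilon$ is nearly the same as fitting all keys at tolerance $\varepsilon\Delta$. The whole RE hierarchy is therefore controlled by one monotone function: the number of base segments at tolerance $r$.

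For Model K, let $\mathcal N_F(\eta)$ be the fewest intervals partitioning $\mathbb R$ such that $F$ is within $\eta$ of an affine function on each. Croquevielle, Sokolovskii and Heinis [4] use a related separation of approximation error from sampling error to prove query lower bounds.

**Theorem 4.4 (Non-asymptotic RE height).** *Let $n\ge2$ and $\varepsilon\ge2$ be arbitrary.*

(a) *In Model G, put $\theta=2$ if the gaps have finite variance. Alternatively, suppose $\mathbb P(g>y)\asymp y^{-\theta}$ for large $y$, with $1<\theta<2$. Then*
$$\mathbb EH_{\rm re}=\log_\theta^+\log_\varepsilon n+O_\nu(1).$$

(b) *In Model K, suppose $\mathcal N_F(\eta)\asymp1+(\delta/\eta)^{1/\beta}$ for all $\eta>0$, with $0\le\delta\le1$ and $1<\beta\le2$. Then*
$$\mathbb EH_{\rm re}=\log_2^+\log_\varepsilon n+\log_\beta^+\frac{\log n}{\log(\varepsilon/\delta)}+O(1).$$
*The second term is zero at $\delta=0$. The error depends only on $\beta$ and the constants in the hypothesis.*

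Part (b) with $\beta=2$ applies uniformly to the density family $\mathfrak F_\delta$ of [3]. It also gives height $2\log_2^+\log_\varepsilon n+O(1)$ for Gaussian, exponential, lognormal, Pareto and non-uniform beta keys. Appendix D proves the theorem and verifies these cases.

The bucket directory of [3, Lemma 5.1] costs fewer than one extra comparison per layer on average over stored keys, on any array. In all these cases RE-PGM therefore has expected lookup cost $O(\log\varepsilon\,(1+\log^+\log_\varepsilon n))$, now including fixed $\varepsilon$.

## 5 Conclusion

For independent gaps, a finite mean is enough for the universal EP height law. Without it, both the constant and the order of growth can change. The RE height laws need no growth condition on the tolerance.

One natural statement remains unproved: the exact EP law at *every* $\varepsilon\ge2$. Our threshold $\varepsilon_0$ is absolute but not computed, and below it we obtain only the order of growth. We also do not extend the EP theorem of [3] for Model K, or recover its finer integer-rounding results for RE.

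## A Single-Layer Proofs

**Proof of Lemma 3.1.** The function $\mathbb E[g\wedge x]/x$ decreases continuously from 1 to 0, strictly once it is below 1. So $x(r)$ exists and is increasing in $r$. Put $\mu=x/r$ and $\sigma^2=\operatorname{Var}(g\wedge x)$. This variance is positive and nondecreasing in $x$.

From $\sigma^2\le x\mu$ we get $\Psi\ge r$. Also $\mathbb P(g>x)\le1/r\le1/2$, and Chebyshev's inequality gives $\mathbb P(g>x)\le4/\Psi$. By Kolmogorov's inequality,
$$\mathbb P\Bigl(\max_{j\le t}|S_j-j\mu|>y\Bigr)\le(4+x^2/y^2)\,t/\Psi.\tag{3}$$
Taking $y=x$ and the line $s\mapsto s/\mu$ proves the first bound.

For the second, let $K_0$ be a large constant and $k=\lceil K_0\Psi\rceil$. Consider consecutive blocks $(g_j)$ and $(g_j')$ of $k$ gaps, with sums $Y$ and $Y'$. If their union is feasible with slope $a$, then $|aY-k|\le2r$ and $|aY'-k|\le2r$. Hence
$$|Y-Y'|\le\frac{2r}{k}(Y+Y').\tag{4}$$
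Put $d_j=|g_j-g_j'|$, with Euclidean norm $\|d\|$. We use three estimates.

1. The sum $\sum(g_j\wedge x-g_j'\wedge x)^2$ has mean at least $2K_0x^2$ and terms in $[0,x^2]$. So $\|d\|\ge\sqrt{K_0}\,x$ with probability at least $1-2/K_0$.
2. By Markov's inequality, with probability at least $0.9$ we have $\sum g_j\wedge x\le20k\mu$, and at most $160K_0$ of the $g_j$ exceed $x$.
3. Given $(g_j)$, each $g_j'$ is at most $x$ with probability at least $1/2$. So $\sum_{g_j>x}d_j\ge\frac14\sum(g_j-x)_+$ with probability at least $1/3$.

All three hold with probability at least $1/5$. Cauchy–Schwarz then gives $rY/k\le71\|d\|/\sqrt{K_0}$.

If $Y'>3Y$, then (4) fails. Otherwise $\frac{2r}k(Y+Y')<\|d\|/2$. This last event is invariant under swapping any $g_j$ with $g_j'$. Conditionally on it, $Y-Y'$ is a sum of the $d_j$ with independent random signs. By Paley–Zygmund, $|Y-Y'|\ge\|d\|/2$ with probability at least $3/16$.

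Thus $\mathbb P(T\le2k)\ge c$. The tail bound follows from $\mathbb P(T>s+t)\le\mathbb P(T>s)\mathbb P(T>t)$. ∎

**Proof of Lemma 3.2.** Constants here depend on $R$. Use the notation above at tolerance $r=\max(\varepsilon,2R)$. Then $R\le x\le R\varepsilon$ and $1/2\le\mu\le1$. At tolerance $\varepsilon$ we have $\mathbb EG=\mathbb ET\le K\Psi$.

Let $k=\lceil\theta\Psi\rceil$ for a small constant $\theta$. Call a block of $k$ gaps with sum $Y$ *calm* if
$$Y\ge k/4,\qquad |Y-k\mu|\le4R\varepsilon,\qquad \max_{j\le k}|S_j-jY/k|\le\varepsilon/8 .$$
The first condition has probability at least $1/(4R)$, because $\mathbb E[g\wedge R]\ge1/2$. The others fail with probability at most $1/(8R)$. For $k=1$ this is Markov's inequality. For $k\ge2$ it is (3) with $y=\varepsilon/16$.

Fix an integer $N$. By pigeonhole, there is $m\ge1/4$ such that a block is calm and has $|Y-km|\le\varepsilon/(8N)$ with probability at least $c/N$. If $N$ consecutive blocks do this, then $|S_j-jm|\le\varepsilon/4\le\varepsilon m$ throughout. They are then feasible, and $G\ge Nk/4$. A large constant $N$ gives $\mathbb P(G\ge2\mathbb EG)\ge c$.

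Thus $g^*\sim\Phi\nu$ has $\mathbb P(g^*\ge2)\ge c$ and $\mathbb P(g^*\le3/2)\ge1/3$. It follows that $\operatorname{Var}(g^*\wedge2)\ge c'$. At tolerance $r'=\max(\varepsilon,1/c)$, the truncation point of $g^*$ lies in $[2,r']$. Lemma 3.1 gives $C(\Phi\nu)\le Kr'^2/c'$. ∎

## B Contraction of the Layer Map

### B.1 Conventions and Tools

Here $\varepsilon$ is large. Each occurrence of $L$ is a power of $\log\varepsilon$ with an absolute exponent, chosen large enough in terms of earlier occurrences. We write $X\lesssim Y$ for $X\le LY$. A quantity is *negligible* if it is $O(\varepsilon^{-K})$ for every $K$.

Put $n_0=\varepsilon^2\log^{3/2}\varepsilon$ and $W_j=S_j-j$. A path on $[0,3n_0]$ is *typical* if $|W_t-W_s|\le L\sqrt{1+|t-s|}$ throughout. Brownian motion, and walks with gap laws in $\mathcal C$, are typical outside a negligible event. Lemma 3.1 and a Chernoff bound give, for $\nu\in\mathcal C$,
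$$C(\nu)\asymp\varepsilon^2,\qquad\mathbb P(T>x)+\mathbb P(G>x)\le Ke^{-cx/\varepsilon^2}.\tag{5}$$

We use two published theorems.

- **Sakhanenko [11]; see [5, Theorem 1].** Let $X_j$ be independent and centered, with $\lambda\mathbb E|X_j|^3e^{\lambda|X_j|}\le\mathbb EX_j^2$. They can be coupled to independent centered Gaussians $Y_j$ of the same variances so that
$$\mathbb E\exp\Bigl(c\lambda\max_t\Bigl|\sum_{j\le t}(X_j-Y_j)\Bigr|\Bigr)\le1+\lambda\Bigl(\sum_j\mathbb EX_j^2\Bigr)^{1/2}.$$
For gap laws in $\mathcal C$, the coupling error on $[0,3n_0]$ is thus at most $L$ outside a negligible event.
- **Borell [1].** For a continuous seminorm $D$ of a centered Gaussian process, $r\mapsto\mathbb P(D\le r)$ is log-concave.

Let $D(W;I)$ be the uniform distance on $I$ from $W$ to the affine functions. Let $B$ be a Brownian motion with variance of order one, and put $D_t=D(B;[0,t])$.

For $I\subset[0,3n_0]$ we have $\mathbb P(D(B;I)\le\varepsilon/4)\ge\mathbb P(\sup|B|\le\varepsilon/4)\ge e^{-L}$. Log-concavity therefore gives
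$$\mathbb P(|D(B;I)-\varepsilon|\le u)\lesssim u/\varepsilon\qquad(u>0).\tag{6}$$
Put $Q(s)=\mathbb P(\tau_{\rm opt}>s)$. Brownian scaling gives $\mathbb P(D_t\le r)=Q(vt/r^2)$ at variance $v$. In the range $s\le K\log^{3/2}\varepsilon$, the same argument gives $|Q(s(1+\eta))-Q(s)|\lesssim|\eta|$ for $|\eta|\le1/2$. In particular $\tau_{\rm opt}$ is nondegenerate, so $\alpha>0$.

A set $I$ spanning more than $2\varepsilon$ indices is feasible exactly when some line $\lambda$ of slope $a>-1$ satisfies
$$|W_j-\lambda(j)|\le\varepsilon(1+a)\qquad(j\in I).\tag{7}$$
Suppose $0\in I\subset[0,3n_0]$ and $|W_j|\le L\sqrt j+\varepsilon/4$. If $\max I\le\varepsilon^2/L$, then $|W|\le\varepsilon/2$ on $I$, and $I$ is feasible. Otherwise, compare the two ends of $I$. Every line satisfying (7), or staying within $L\varepsilon$ of $W$ on $I$, must have $|a|\lesssim1/\varepsilon$. In both cases,
$$D(W;I)\le\varepsilon-L\ \Longrightarrow\ I\text{ is feasible}\ \Longrightarrow\ D(W;I)\le\varepsilon+L.\tag{8}$$
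The slope bound has one more consequence. For typical $B$ and $\max I\ge\varepsilon^2/L$, extending $I$ to the right by a time $\lesssim\varepsilon$ raises $D(B;I)$ by $\lesssim\sqrt\varepsilon$.

### B.2 The Law of One Promoted Gap

**Lemma B.1.** *For $\nu\in\mathcal C$ and $x\le n_0$,*
$$\mathbb P(G>x)=Q(vx/\varepsilon^2)+O(L/\varepsilon).$$
*For $j=1,2$, $\mathbb EG^j=(\varepsilon^2/v)^j\,\mathbb E\tau_{\rm opt}^j\,(1+O(L/\varepsilon))$.*

*Proof.* The event $G>x$ says that the keys in $[0,x]$ are feasible. For $x\le\varepsilon^2/L$, both probabilities are negligibly close to one. For larger $x$, the last such key has index $x(1+O(L/\varepsilon))$ on a typical path. Apply (8), the coupling and the continuity bound for $Q$. The moments follow by integration, using (5). ∎

Suppose now that $\nu\in\mathcal C$ has density at most $\varepsilon^{0.01}$. Its moments give $|\hat\nu(\xi)|\le e^{-c\xi^2}$ for $|\xi|\le c$.

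For $|\xi|\ge c$, half of the mass lies in $[0,2]$. At most a quarter of the mass lies at points of $[0,2]$ whose phase $\xi y$ is within $c'\varepsilon^{-0.01}$ of a given angle. Hence $|\hat\nu(\xi)|\le1-c\varepsilon^{-0.02}$. Also $\int|\hat\nu|^2\le2\pi\varepsilon^{0.01}$. For $k\ge\varepsilon^{0.2}$ we conclude that
$$\int_{|\xi|\ge c}|\hat\nu|^k\text{ is negligible},\qquad\|\nu^{*k}\|_\infty=O(k^{-1/2}).\tag{9}$$

**Lemma B.2.** *For such $\nu$, the density of $G$ at $x$ is at most $\min(L\varepsilon^{-2},\,K\varepsilon^3e^{-cx/\varepsilon^2})$.*

*Proof.* We first note a crude bound. If an event $E$ does not depend on $g_1$, or does not depend on $g_2$, then $\mathbb P(E,\,S_t\in dx)\le\varepsilon^{0.01}\mathbb P(E)\,dx$ for $t\ge2$.

Consider the event $\{T=t,\,S_t=x\}$. If $t>x/2$, it implies that $\{1,\dots,t-1\}$ is feasible. If $t\le x/2$, it implies $g_1\ge x/4$ or $S_t-S_1\ge3x/4$. Summing the crude bounds over $t$ proves the second estimate. This also settles $x>n_0$.

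For $x\le n_0$, an atypical path has $g_1>L$ or is atypical after time 1. A time $t>3n_0$ requires $S_t-S_1\le n_0$. By the crude bound, these cases contribute negligible density. So we may restrict to typical paths and to $x\ge\varepsilon^2/L$.

Take $k=\lfloor\varepsilon^2/L\rfloor$ with a larger $L$, and put $s=\lfloor x\rfloor-3k$. If $G\in[x,x+1]$, then $T\in[s+2k,s+4k]$. Condition on $\mathcal F_s$.

Among the rank predictors feasible on $\{0,\dots,s\}$, let $\lambda_-$ and $\lambda_+$ have the least and greatest slope, as in [9]. Each meets opposite boundaries of the corridor at two keys. Consequently every feasible $\lambda$ satisfies $\lambda_-\le\lambda\le\lambda_+$ to the right of $S_s$. All these slopes are $1+O(L/\varepsilon)$. By the choice of $k$, $\lambda(S_j)-j$ oscillates by less than $\varepsilon$ on $[s,s+4k]$.

Let $\lambda$ be feasible through $T-1$, and suppose $\lambda(S_T)>T+\varepsilon$. The other case is symmetric and uses $\lambda_+$. We claim that $\lambda_-(S_T)>T+\varepsilon$. Otherwise, a convex combination of $\lambda$ and $\lambda_-$ takes the value $T+\varepsilon$ at $S_T$. It meets the upper constraints because it is at most $\lambda$. It meets the lower constraints by the oscillation bound. This contradicts the definition of $T$.

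So $T$ is the first time after $s$ at which $\lambda_-(S_j)-j$ exceeds $\varepsilon$. Given $\mathcal F_s$, the condition $S_T\in[x,x+1]$ leaves only $\lesssim1$ possible values $t$ of $T$. Each requires
$$W_t-W_{t-j}\ge-jL/\varepsilon\qquad(1\le j\le k).$$
This event has probability $\lesssim1/\varepsilon$. Indeed, use the coupling and the reflection bound
$$\mathbb P\Bigl(\min_{u\le k}(B_u+\theta u)\ge-y\Bigr)\le Ky(k^{-1/2}+\theta)\qquad(\theta\ge0).$$
The gaps between $s$ and $t-k$ are independent of this event. By (9), they give $S_t$ a conditional density $O(k^{-1/2})$. The product is $\lesssim\varepsilon^{-2}$. ∎

Lemmas B.1 and B.2 prove Proposition 4.2(a).

### B.3 Few Locations Affect Feasibility

From now on $B$ has variance $\alpha$. Call an integer $i$ *$r$-exposed* if there are $t\in[i,3n_0]$ and a line $\lambda$ with
$$D_t\ge\varepsilon-r,\qquad\sup_{[0,t]}|B-\lambda|\le\varepsilon+r,\qquad|B_i-\lambda(i)|\ge\varepsilon-r.$$

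**Lemma B.3.** *For $1\le r\le\varepsilon^{0.95}$, outside a negligible event, at most $Lr^2$ integers are $r$-exposed.*

*Proof.* Assume $B$ is typical. Let $\lambda_0$ be the best line at the first time when $D_t=\varepsilon-r$. By Chebyshev's alternation theorem, $B-\lambda_0$ takes the values $\pm(\varepsilon-r)$ alternately at three times $s_1<s_2<s_3$. Typicality and the slope bound separate these times by at least $\varepsilon^2/L$.

Suppose the signs are $+,-,+$. For any $\lambda$ in the definition, $\lambda-\lambda_0$ is at least $-2r$ at $s_1$ and $s_3$, and at most $2r$ at $s_2$. Therefore $|\lambda-\lambda_0|\lesssim r$ on $[0,3n_0]$.

Round $\lambda_0$ to a line $\lambda_1$ in a fixed net of polynomially many lines with slopes $\lesssim1/\varepsilon$. With $r'=Lr$, every exposed $i$ satisfies
$$|B_i-\lambda_1(i)|\ge\varepsilon-r',\qquad\sup_{[0,i]}|B-\lambda_1|\le\varepsilon+r'.$$
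Fix $\lambda_1$. From each such time, $B$ leaves the outer corridor within a further time $r'^2$ with probability at least $c$. By the strong Markov property, having more than $Kr'^2\log^2\varepsilon$ such integers has negligible probability. Take a union bound over the net. ∎

### B.4 Linear Response

Fix $\nu\in\mathcal C_0$ and $\nu'\in\mathcal S$. Put
$$h=\nu-\nu',\qquad b=\|h\|,\qquad\Gamma(x)=\mathbb P_\nu(G>x)-\mathbb P_{\nu'}(G>x).$$
Note that $|v-v'|\le Kb$ and $b\le K$.

**Lemma B.4.** *There is a function $\gamma$, depending only on $\varepsilon$, such that*
$$\Gamma(x)=\gamma(x)(v-v')+O(L\varepsilon^{-0.1}b)\qquad(x\le n_0).$$
*For $x>n_0$, $|\Gamma(x)|\le Kbx^2(e^{-\sqrt{x/2}}+e^{-cx/\varepsilon^2})$.*

*Proof.* Let $f$ indicate that the keys in $[0,x]$ are feasible. Lindeberg replacement gives
$$\Gamma(x)=\sum_{i\ge1}J_{i,0},\qquad J_{i,0}=\int\mathbb E[f\mid g_i=y]\,h(dy).$$
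In the $i$-th term, earlier gaps have law $\nu$ and later gaps have the smooth law $\nu'$.

Let $f_{i,k}$ be the same indicator with keys $i,\dots,i+k-1$ ignored and all other ranks retained. It depends on $g_i,\dots,g_{i+k}$ only through their sum $z$. Put
$$h_k=h*\nu'^{*k},\qquad J_{i,k}=\int\mathbb E[f_{i,k}\mid z]\,h_k(dz).$$

*Interval structure.* Fix all gaps outside the sum. For a fixed index set, the values of $z$ that make it feasible form an interval, because (7) is linear in $z$ and $\lambda$. The set of keys in $[0,x]$ changes monotonically with $z$. So $f_{i,k}$ is the indicator of a union of at most $N+1$ intervals of $z$, where $N$ counts the keys in $[0,x]$ at $z=0$. We have $\mathbb EN^3=O(1+x^3)$.

An interval $I$ has $|h(I)|\le2be^{-\sqrt{\inf I}}$. Also, the $i$-th integral vanishes unless $S_{i-1}\le x$. For $x\le n_0$, the terms $i>2n_0$ therefore contribute a negligible multiple of $b$.

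*Large $x$.* Values $y>x/2$ contribute at most $Kb(N+1)e^{-\sqrt{x/2}}$ for fixed other gaps. For $y\le x/2$, $f=1$ requires a feasible stretch of key length $x/4$ starting at key $0$ and preceding gap $i$, or starting at key $i$. By (5), this has probability at most $Ke^{-cx/\varepsilon^2}$. Hölder's inequality and $\sum_i\mathbb P(S_{i-1}\le x)^{1/3}=O(x)$ prove the second assertion.

From now on $x\le n_0$ and $i\le2n_0$. Put $k_0=\lceil\varepsilon^{0.2}\rceil$, and let $k_*\asymp\varepsilon^{1.8}$ be $k_0$ times a power of two.

*Effect of ignoring more keys.* Take $k<k'$ with $k_0\le k'\le k_*$. Let $E_i$ be the event, in the gaps outside the sum $z$, that $f_{i,k}\ne f_{i,k'}$ for some $z>0$ with $|z-k|\le L\sqrt{k'}$. We claim that
$$\sum_i\mathbb P(E_i)\lesssim k'\,\frac{\sqrt{k'}+\sqrt\varepsilon}{\varepsilon}.\tag{10}$$

Both variances are within $\varepsilon^{-0.9}$ of $\alpha$. So the mixed walk can be coupled to $B$ with error $\lesssim\varepsilon^{0.1}$. After the sum is set to $z$, the retained keys remain within $L\sqrt{k'}$ of $B$.

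On $E_i$ we have $f_{i,k}=0$ and $f_{i,k'}=1$. Thus a line satisfies (7) on the smaller set and fails at a key in $[i+k,i+k')$. Let $t$ be the last index with $S_t\le x$. Then $t\ge i+k$, $t\ge\varepsilon^2/L$ and $|t-x|\lesssim\varepsilon$.

The line has slope $\lesssim1/\varepsilon$. Its difference from $B$ therefore oscillates by $\lesssim\sqrt{k'}$ over $[i-1,i+k']$. Together with (8), this shows that $i$ is $r$-exposed for $r=L\sqrt{k'}$, and that $|D_t-\varepsilon|\le r$. Hence $|D_x-\varepsilon|\lesssim r+\sqrt\varepsilon$.

These conclusions involve only $B$, whose law does not depend on $i$. Summing their probabilities with Lemma B.3 and (6) proves (10).

*Step 1: from $0$ to $k_0$.* For $k<k'$,
$$J_{i,k}-J_{i,k'}=\int\mathbb E[f_{i,k}-f_{i,k'}\mid z]\,h_k(dz).$$
Take $k=0$ and $k'=k_0$. Values $z>L$, and atypical paths, contribute negligible multiples of $b$ by the interval structure. For $z\le L$ on a typical path, only $\lesssim1$ keys cross $x$. The difference is then a signed sum of $\lesssim1$ interval indicators, and it vanishes off $E_i$. By (10),
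$$\sum_i|J_{i,0}-J_{i,k_0}|\lesssim\varepsilon^{-0.3}b.$$

*Step 2: from $k_0$ to $k_*$.* The measure $h$ has zero mass and zero first moment. Hence, for $|\xi|\le c$,
$$\hat h(\xi)=-\tfrac12(v-v')\xi^2+O(b|\xi|^3).$$
Its tail function has $L^1$ norm $O(b)$. Apply Fourier inversion to the tail function of $h_k$. By (9), $h_k$ differs on every interval by a negligible multiple of $b$ from the measure with density
$$q_k(z)=\frac1{2\pi}\int_{|\xi|\le c}\hat h(\xi)\hat\nu'(\xi)^ke^{-i\xi z}\,d\xi.$$
Let $\varphi$ be the $N(0,\alpha k)$ density. On this frequency range,
$$\hat\nu'(\xi)^k=e^{ik\xi-\alpha k\xi^2/2}+O\bigl((k|\xi|^3+k\xi^2\varepsilon^{-0.9})e^{-ck\xi^2}\bigr).$$
Integration gives, uniformly in $z$,
$$|q_k|\le Kbk^{-3/2},\qquad q_k(z)=\tfrac12(v-v')\varphi''(z-k)+O\bigl(bk^{-2}+bk^{-3/2}\varepsilon^{-0.9}\bigr).\tag{11}$$

Outside $|z-k|\le L\sqrt k$, the tail function of $h_k$ is a negligible multiple of $b$. By the interval structure, we may replace $h_k(dz)$ by $q_k(z)\,dz$ on this window, at a cost that is a negligible multiple of $b$. The resulting measure has total variation $\lesssim b/k$. So (10) gives
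$$\sum_i|J_{i,k}-J_{i,2k}|\lesssim b\,\frac{\sqrt k+\sqrt\varepsilon}\varepsilon\lesssim\varepsilon^{-0.1}b.$$
There are only $O(\log\varepsilon)$ dyadic values of $k$.

*Step 3: the scale $k=k_*$.* Put $Z=B_{i+k}-B_i$ and $\omega_i=(Z^2-\alpha k)/(\alpha k)^2$. By (11),
$$J_{i,k}=\tfrac12(v-v')\,\mathbb E[\omega_if_{i,k}]+O(L\varepsilon^{-2.7}b),$$
where the sum $z$ is set to $k+Z$. Couple the gaps outside the sum to the corresponding increments of $B$.

Put $I_i=[0,x]\setminus(i-1,i+k)$. Discard the $\lesssim\varepsilon$ indices with $|i+k-x|\le L\varepsilon$. For every other index, on typical paths, (8) and the remark after it show that $f_{i,k}=\mathbf 1\{D(B;I_i)\le\varepsilon\}$ unless $|D(B;I_i)-\varepsilon|\lesssim\sqrt\varepsilon$. By (6), this exception has probability $\lesssim\varepsilon^{-1/2}$.

On typical paths $|\omega_i|\lesssim1/k$. Replacing all the indicators therefore costs $\lesssim b(\varepsilon^{3/2}+\varepsilon)/k\lesssim\varepsilon^{-0.3}b$. The lemma follows with
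$$\gamma(x)=\tfrac12\sum_{i\le2n_0}\mathbb E\bigl[\omega_i\mathbf 1\{D(B;I_i)\le\varepsilon\}\bigr].\qquad∎$$

### B.5 Proof of Proposition 4.2(b)

Since $\gamma$ does not depend on the laws, one test pair determines it. Fix two mean-one laws with bounded densities, bounded supports and variances $\alpha/2$ and $2\alpha$. We may assume that $A$ is large enough for both to lie in $\mathcal C$.

Their mixtures with variances $v_0=\alpha$ and $v_1=\alpha+\varepsilon^{-0.9}$ lie in $\mathcal S$ and differ by $O(\varepsilon^{-0.9})$ in norm. Comparing Lemmas B.1 and B.4 for this pair gives
$$\gamma(x)=\frac{Q(v_1x/\varepsilon^2)-Q(v_0x/\varepsilon^2)}{v_1-v_0}+O(L\varepsilon^{-0.1}).$$
Hence $|\gamma|\lesssim1$, and for $j=1,2$,
$$\int_0^{n_0}jx^{j-1}\gamma(x)\,dx=-\frac j\alpha\Bigl(\frac{\varepsilon^2}\alpha\Bigr)^j\,\mathbb E\tau_{\rm opt}^j\,\bigl(1+O(L\varepsilon^{-0.1})\bigr).$$

Return to $\nu$, $\nu'$ and $\tilde G$, and put $a=|v-v'|$. Integrating Lemma B.4 gives
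$$\frac{\mathbb E\tilde G^j}{\mathbb E_{\nu'}G^j}=1-\frac{j(v-v')}\alpha+O(L\varepsilon^{-0.1}b+\zeta).\tag{12}$$
With $j=1$ and $\tilde G=G$, this proves the bound on $\log C$.

The linear terms in (12) cancel in $\mathbb E\tilde G^2/(\mathbb E\tilde G)^2$. So the two normalized output variances differ by
$$a'\lesssim\varepsilon^{-0.1}b+\zeta.$$

Put $m=\mathbb E\tilde G$ and $m'=\mathbb E_{\nu'}G$. The difference of the normalized tails at $u$ is
$$\bigl[\mathbb P(\tilde G>mu)-\mathbb P_{\nu'}(G>mu)\bigr]+\bigl[\mathbb P_{\nu'}(G>mu)-\mathbb P_{\nu'}(G>m'u)\bigr].$$
Bound the first bracket by Lemma B.4 and the hypothesis on $\tilde G$. Bound the second by Lemma B.2 and (12). For $mu\le n_0$, the weight $e^{\sqrt u}$ is $\varepsilon^{o(1)}$. Beyond that range, the tail estimates in both lemmas absorb the weight. The norm of the output difference therefore satisfies
$$b'\le\varepsilon^{o(1)}\bigl(a+\varepsilon^{-0.1}b+\zeta\bigr).$$
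Consequently
$$a'+\varepsilon^{-0.05}b'\le\varepsilon^{-0.05+o(1)}\bigl(a+\varepsilon^{-0.05}b\bigr)+L\zeta,$$
which proves the proposition. ∎

## C Gap Laws with Infinite Mean

If the base gaps are unbounded, so are the gaps of every layer. All $\Pi_\ell$ are then finite by Lemma 3.1.

**Proof of Theorem 4.3(a).** Let $x$ be the truncation point of the layer-$\ell$ law at tolerance $\varepsilon$. Subadditivity and Wald's identity give
$$x=\varepsilon\,\mathbb E[S_{\tau_\ell}\wedge x]\le\varepsilon\Pi_\ell\,\frac{x^{1-\beta}}{1-\beta}.$$
So $\Pi_\ell\mathbb P(g>x)\ge(1-\beta)/\varepsilon$. Lemma 3.3(b) gives $\mathbb P(S_{\tau_\ell}>x)\ge(1-\beta)/(2\varepsilon)$. Lemma 3.1 then gives $C_\ell\le K_\beta\varepsilon$, and Lemma 3.3(c) finishes the proof. ∎

**Proof of Theorem 4.3(b).** Constants may depend on $\varepsilon$. Let $\pi_k=\pi_0^{1.1^k}$, with $\pi_0$ small. Start from $\nu_0=\delta_1$ and $M_0=1$, and define
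$$\nu_{k+1}=(1-q_k)\nu_k+q_k\delta_{M_{k+1}},\qquad q_k=\pi_k/\Pi_k(\nu_k),$$
with $M_{k+1}$ chosen below. We prove three statements by induction, each under the base law $\nu_k$.

1. A layer-$k$ gap is within $\pi_k^2M_k$ of $M_k$, except with probability $\pi_k^{1.5}$.
2. It is within $\pi_k^2M_k$ of $\{0,M_k,2M_k\}$, except with probability $\pi_k^{2.7}$.
3. If $k\ge1$, then $C_{k-1}\ge c/\pi_{k-1}$.

They are trivial for $k=0$. For the step, work under $\nu_{k+1}$, write $p=\pi_k$, and mark the base gaps equal to $M_{k+1}$. Call a gap of any layer marked if it contains a mark.

By Lemma 3.3(b), $\Pi_0,\dots,\Pi_k$ change by factors $1+O(p)$, and a layer-$k$ gap is marked with probability $\asymp p$. Under the natural coupling, an unmarked layer-$k$ gap equals its counterpart under $\nu_k$.

*Marks end segments.* Put $n'=p^{-3}\Pi_k(\nu_k)$ and $M_{k+1}=3\varepsilon p^{-3}n'M_k$. Within the first $n'$ base gaps, the following rule holds in every layer:

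> No feasible stretch contains both a marked gap and $2\varepsilon+1$ consecutive unmarked gaps.

Indeed, the former forces a slope at most $(2\varepsilon+1)/M_{k+1}$, and the latter forces a slope at least $1/(n'M_k)$.

With probability at least $1/2$, both patterns occur among the first $K/p$ layer-$k$ gaps and within $n'$ base gaps. Submultiplicativity gives $C_k\le K/p$. Lemma 3.3(a) then gives $\mathbb P(\tau_{k+1}>n')\le p^{10}$.

*Segments rarely end before a mark.* Let $t$ be the position of the first marked layer-$k$ gap. It is geometric with mean $\asymp1/p$. Outside an event of probability $Kp^{1.7}$, we have $t\le p^{-1.5}$, no earlier gap is exceptional in statement 2, and at most three are exceptional in statement 1.

On this event, the layer-$k$ key positions divided by $M_k$, minus their ranks, have range at most $3+p^{1/2}\le2\varepsilon$ before $t$. Those keys are feasible. So a layer-$(k+1)$ gap is unmarked with probability at most $Kp^{1.7}$, and $C_k\ge c/p$. This proves statement 3.

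*Multiple marks are rare.* Let $z_\ell(j)$ be the probability that a layer-$\ell$ gap contains at least $j$ marks. If a segment starts with $2\varepsilon+1$ unmarked gaps, the rule allows a mark only in its final, rejected gap. Otherwise, its first three marked gaps lie among its first $6\varepsilon+6$ gaps. For $\ell\in\{k-1,k\}$ and $j\le3$, this gives
$$z_{\ell+1}(j)\le C_\ell z_\ell(j)+K\!\!\sum_{j_1+\dots+j_m=j}\!\!z_\ell(j_1)\cdots z_\ell(j_m)+p^{10}.$$

For $k\ge1$, Lemma 3.3(a) and Wald's identity give $z_{k-1}(j)\le u^j$ with $u=2q_k\Pi_{k-1}$. Here $C_{k-1}u\le Kp$, and the inductive statement 3 gives $u\le Kp^{1.9}$. Hence $z_k(j)\le Kp^{1+1.9(j-1)}$. This bound is also true for $k=0$. A second application gives
$$z_{k+1}(2)\le Kp^{1.9},\qquad z_{k+1}(3)\le Kp^3.$$

When $\tau_{k+1}\le n'$, the unmarked base gaps total at most $\pi_{k+1}^2M_{k+1}$. For small $\pi_0$ we have $Kp^{1.7}\le\pi_{k+1}^{1.5}$ and $Kp^3\le\pi_{k+1}^{2.7}$. Statements 1 and 2 follow.

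*The limit law.* The laws $\nu_k$ converge in total variation to an unbounded law $\nu_\infty$. Moreover $\Pi_k(\nu_k)\sum_{j\ge k}q_j\le\sum_j\pi_j$ is small. Lemma 3.3(b) gives $\Pi_k(\nu_\infty)\ge\frac12\Pi_k(\nu_k)\ge c/\pi_{k-1}$. This grows doubly exponentially, so Lemma 3.3(c) proves the claim. ∎

## D RE Height Proofs

Constants here may depend on the parameters allowed in Theorem 4.4. Let $m(r)$ be the number of greedy segments of the base array at tolerance $r$. In Model G put $\delta=0$ and $\beta=2$; in Model K put $\theta=2$. Define
$$\phi(r)=n/r^\theta+(\delta n/r)^{1/\beta}.$$

**Lemma D.1.** *There is a random $U\ge1$ with $\mathbb EU\le K$ such that, simultaneously for all $r\ge2$,*
$$c\phi(r)-U\le m(r)\le K\phi(r)+U.$$

*Proof. Model G.* We have $x(r)\asymp r$ and $\operatorname{Var}(g\wedge x)\asymp x^{2-\theta}$, so $\Psi(r)\asymp r^\theta$. Lemma 3.1 and Chernoff bounds for the i.i.d. segment lengths give
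$$\mathbb P\bigl(m(r)>K(n/r^\theta+u)\bigr)\le Ke^{-u-n/r^\theta},\qquad\mathbb P\bigl(m(r)<cn/r^\theta\bigr)\le Ke^{-cn/r^\theta}.$$
Sum over dyadic $r\le2n^{1/\theta}$. The largest excess over either bound has an exponential tail. Monotonicity of $m$ handles all other $r$.

*Model K.* Let $N(x)$ count the keys that are at most $x$. Let $w(r)$ be the fewest intervals partitioning $\mathbb R$ on each of which $N-nF$ oscillates by at most $r$. The function $N$ is within $r+1$ of a function with $2m(r)+1$ affine pieces. Taking common refinements gives
$$m(r)\le\mathcal N_F(r/2n)+w(r),\qquad\mathcal N_F(3r/n)\le2m(r)+1+w(r).\tag{13}$$

On each half of $[0,1]$, the points $F(p_i)$ have a law with density at most $K$ relative to a Poisson process of rate $n$. Indeed, the ratio is $\mathbb P(\mathrm{Poi}(n/2)=n-j)/\mathbb P(\mathrm{Poi}(n)=n)$ when $j$ points fall in that half. So we may estimate probabilities for the Poisson process.

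By Kolmogorov's inequality, each successive interval of oscillation at most $r$ has $F$-mass at least $r^2/(8n)$ with probability at least $1/2$. Thus $w(r)$ satisfies the upper tail bound displayed above, with $\theta=2$.

For the lower bound, cut one half into blocks of $F$-mass $K_0r^2/n$. In each block fix $x_1<x_2<x_3$, with both subintervals having half the mass. Let $\xi_1,\xi_2$ be their independent counts. If $N$ is within $r+1$ of a line on the block, then
$$|t\xi_1-(1-t)\xi_2|\le2(r+1),\qquad t=\frac{x_3-x_2}{x_3-x_1}.$$
One coefficient is at least $1/2$, so this has probability at most $1/2$ when $K_0$ is large. Every failing block contains a boundary of an affine piece. Hence $m(r)\ge cn/r^2$ except with probability $Ke^{-cn/r^2}$.

Sum over dyadic $r$ as before. Combining these bounds with (13) proves the lemma. ∎

**Proof of Theorem 4.4.** Layer $\ell$ consists of every $\Delta_\ell$-th base key. Put $s_\ell=n/\Delta_\ell$, and let $M$ be the number of segments in this layer. For $\ell<H$,
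$$\tfrac12m(2\varepsilon\Delta_\ell)\le M\le m(\varepsilon\Delta_\ell).$$
The right inequality follows by restricting base segments. For the left, each layer segment fits the base keys in its span within $(\varepsilon+1)\Delta_\ell$. Each leftover stretch has fewer than $\Delta_\ell$ keys and needs one more segment.

The stride rule gives $M/2\le s_{\ell+1}\le2M$. Lemma D.1 therefore yields
$$c\chi(s_\ell)-U\le s_{\ell+1}\le K\chi(s_\ell)+2U,\qquad\chi(s)=n\Bigl(\frac s{\varepsilon n}\Bigr)^\theta+\Bigl(\frac{\delta s}\varepsilon\Bigr)^{1/\beta}.\tag{14}$$
If $M\ge2$, the stride is at least $\varepsilon+1$, because all but the last segment contain at least $2\varepsilon+1$ keys.

Put $\rho=\log(\varepsilon/\delta)$, $h_1=\log_\theta^+\log_\varepsilon n$ and $h_2=\log_\beta^+(\log n/\rho)$. We show that $|H-h_1-h_2|=O(1+\log U)$. Taking expectations then proves the theorem. When $\delta=0$, the curvature steps below are omitted.

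*Upper bound.* The upper estimate in (14) has three terms: noise, curvature and $2U$. While noise is the largest,
$$\log\Delta_{\ell+1}-K'\ge\theta(\log\Delta_\ell-K')$$
for a constant $K'$. After $O(1)$ layers, $\log\Delta_\ell\ge K'+\log\varepsilon$. This phase therefore ends within $h_1+O(1)$ layers. It cannot resume, since the ratio of noise to either other term increases with $s$.

Afterward,
$$\log s_{\ell+1}\le\max\{(\log s_\ell-\rho)/\beta,\ \log U\}+K.$$
Within $h_2+O(1)$ further layers, $s_\ell\le KU$. Another $O(1+\log U)$ layers reach the root.

*Lower bound.* If $n$ is bounded or $U>n^{1/4}$, then $h_1+h_2=O(1+\log U)$ and there is nothing to prove. Otherwise, (14) gives $\Delta_{\ell+1}\le K(\varepsilon\Delta_\ell)^\theta$ as long as the right side is at most $n^{1/4}$. So some layer $\ell_1\ge h_1-O(1)$ has $s_{\ell_1}\ge n^{3/4}$.

From there, the curvature term gives $\log s_{\ell+1}\ge(\log s_\ell-\rho)/\beta-K$, as long as the right side exceeds $\log U+K$. Hence
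$$\log s_{\ell_1+j}\ge\tfrac34\beta^{-j}\log n-K\rho$$
throughout that phase. The phase lasts at least
$$\log_\beta\frac{\log n}{\rho+\log U}-O(1)\ge h_2-O(1+\log U)$$
layers. ∎

**Verification of the examples.** The family $\mathfrak F_\delta$ consists of densities on $[0,1]$ that, among other conditions, satisfy $\operatorname{Lip}(f)\le K\delta$ and $|f(b)-f(a)|\ge c\delta$ for fixed $a<b$. Taylor's theorem gives $\mathcal N_F(\eta)\le K(1+\sqrt{\delta/\eta})$.

Conversely, suppose $F$ is within $\eta$ of a line on an interval where $f$ changes by $d$. That interval contains two subintervals of length $c'd/\delta$ on which the averages of $f$ differ by at least $d/2$. Each average is within $K\eta\delta/d$ of the slope of the line. So $d\le K\sqrt{\eta\delta}$. Summing over the pieces that meet $[a,b]$ gives $\mathcal N_F(\eta)\ge c\sqrt{\delta/\eta}$.

For the named distributions, this lower bound applies on any compact interval where $f$ is smooth and nonconstant. For the upper bound, divide the support into dyadic ranges toward each end. All but mass $\eta$ is covered by $O(1+\log(1/\eta))$ ranges. A range of width $h$ needs at most $1+h\sqrt{\sup|f'|/\eta}$ pieces, and $h\sqrt{\sup|f'|}$ decays geometrically toward each end. Thus $\mathcal N_F(\eta)\asymp1+\eta^{-1/2}$, and Theorem 4.4(b) applies with $\delta=1$ and $\beta=2$.
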